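# Stability Boundaries of Exact Solitons in a Complex Ginzburg–Landau Model with a Near-$\mathcal{PT}$-Symmetric Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when the exact soliton of the complex Ginzburg–Landau (CGL) equation with a near-$\mathcal{PT}$-symmetric Scarf-II potential is stable. Earlier computations placed most stable solitons in the second quadrant of the plane of spectral filtering $\alpha_2$ and nonlinear gain-loss $\beta_2$. When the odd gain-loss strength $W_0$ vanishes, we obtain the whole stability region in closed form, for every potential depth. For small $W_0\neq0$ we obtain a necessary and sufficient condition on bounded sets, and show that the region always enters the third quadrant. For arbitrary $W_0$ we give explicit sufficient conditions, which show that any filtering $\alpha_2<0$ combined with enough nonlinear loss makes the soliton an attractor of the nonlinear equation. At fixed nonlinear loss, stabilization by strong filtering has the sharp threshold $|W_0|=9/2$.

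## I. Introduction

Light in a Kerr medium with filtering, gain and loss is commonly modeled by the CGL equation [1]
$$iA_z+(1+i\alpha_2)A_{xx}+[V(x)+iW(x)]A+(1+i\beta_2)|A|^2A=0. \tag{1}$$
Gain confined to a region of a lossy medium can pin stable solitons [2]. For $\alpha_2=\beta_2=0$, even $V$ and odd $W$, the equation is $\mathcal{PT}$-symmetric [3], and the Scarf-II potential supports an exact soliton [4].

Chen, Yan and Liu [5] deformed that potential so that the same soliton solves (1) for all $(\alpha_2,\beta_2)$. They computed its stability for the depth $V_0=1$ and $W_0=0,\,0.1,\,1.5$. Most stable cases lay in the quadrant $\alpha_2\le0\le\beta_2$, with some just below it for $W_0=1.5$. They also observed that opposite points of the plane have mirror-image spectra. Extensions to a Rosen–Morse potential [6] and to a higher-order model [7] likewise test stability numerically.

Analytical work on related problems includes Evans-function studies near the nonlinear Schrödinger (NLS) limit [8], bound states of the constant-coefficient CGL equation [9], Birman–Schwinger determinants for CGL pulses [10], and Krein signatures of $\mathcal{PT}$-symmetric states [11]. To our knowledge, no stability region has been proved for the solitons of [5].

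In this paper we find the exact region for $W_0=0$ (Theorem 2) and its deformation for small $W_0$ (Theorem 3). We then treat arbitrary $W_0$ (Theorems 4 and 5). Theorem 1 proves the mirror symmetry and passes from spectral to nonlinear stability. The main new tool is a sharp resolvent inequality, Lemma 1, which we derive from Kaup's solutions of the linearized NLS equation [12].

## II. Near-$\mathcal{PT}$-symmetric physical model

Throughout we write
$$s=\operatorname{sech}x,\quad t=\tanh x,\quad \theta=\arctan\sinh x,\quad \mu=W_0/3,\quad N=2+\mu^2-V_0>0 .$$
The potential and the soliton $A=\phi e^{iz}$ of [5] are
$$V=V_0s^2-\alpha_2W_0st,\qquad W=W_0st+[\alpha_2(2+\mu^2)-\beta_2N]s^2-\alpha_2,\qquad \phi=\sqrt N\,se^{i\mu\theta}.$$
Set
$$\alpha=-\alpha_2,\qquad\beta=\beta_2,\qquad a=\alpha+i,\qquad b=\beta-i,$$
so that the second quadrant is $\alpha,\beta\ge0$. The substitution $A=\sqrt Ne^{iz+i\mu\theta}U$ turns (1) into
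$$U_z=-aH_\mu U+Nb(s^2-|U|^2)U, \tag{2}$$
where $H=-\partial_x^2+1-2s^2$ and $H_\mu=H-2i\mu s(\partial_x+t)$. The soliton is now $U=s$, and
$$e^{i\mu\theta}H_\mu e^{-i\mu\theta}=-\partial_x^2+1-(2+\mu^2)s^2-3i\mu st. \tag{3}$$

We use the classical Pöschl–Teller spectrum: $-\partial_x^2-l(l+1)s^2$ has the simple eigenvalues $-(l-n)^2$, $0\le n<l$, of parity $(-1)^n$. Thus $H$ has spectrum $\{0\}\cup[1,\infty)$. The problem $Hu=\gamma s^2u$ has eigenvalues $\gamma=0,4,10,\dots$, with first eigenfunctions $s$ and $st$. Consequently, in $L^2(\mathbb R)$,
$$\langle Hu,u\rangle\ge4\|su\|^2\ \ (u\text{ odd}),\qquad \langle Hu,u\rangle\ge10\|su\|^2\ \ \Big(u\text{ even},\ \int s^3u=0\Big). \tag{4}$$

## III. Theoretical analysis

### A. Linear and nonlinear stability

Linearizing (2) at $U=s$ gives the real-linear operator
$$\mathcal Lw=-aH_\mu w-2Nbs^2\operatorname{Re}w,\qquad\mathcal L(is)=0.$$
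Its spectrum is that of the complexified problem
$$(\delta+aH_\mu)f=-Nbs^2(f+g),\qquad(\delta+\bar aH_{-\mu})g=-N\bar bs^2(f+g). \tag{5}$$
By Weyl's theorem the essential spectrum is the pair of rays $\Sigma=-a[1,\infty)\cup-\bar a[1,\infty)$. The rest of the spectrum consists of isolated eigenvalues of finite multiplicity, to which analytic perturbation theory applies [13]. Reflecting $x$ shows that the spectrum is even in $\mu$.

As in [5], the soliton is *stable* if the spectrum lies in $\operatorname{Re}\delta\le0$. We call it *strictly stable* if $0$ is algebraically simple and the remaining spectrum lies in $\operatorname{Re}\delta\le-\gamma$ for some $\gamma>0$. For $\alpha>0$ the operator generates an analytic semigroup, so strict stability holds once $0$ is simple and no other eigenvalue has $\operatorname{Re}\delta\ge0$.

**Theorem 1.** *(a) The spectra at $(\alpha_2,\beta_2)$ and $(-\alpha_2,-\beta_2)$ are reflections of each other in the imaginary axis.*

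*(b) The soliton is unstable if $\alpha_2>0$.*

*(c) If it is strictly stable, there are $\varepsilon,c,\gamma>0$ with the following property. Whenever $d=\|A(\cdot,0)-\phi\|_{H^1(\mathbb R)}<\varepsilon$, the solution of (1) is global and, for some real $\vartheta_\infty$,*
$$\|A(\cdot,z)-e^{i(z+\vartheta_\infty)}\phi\|_{H^1(\mathbb R)}\le c\,d\,e^{-\gamma z}.$$

*Proof.* (a) The map $w(x)\mapsto\overline{w(-x)}$ commutes with $H_\mu$. Conjugating $\mathcal L$ by it replaces $(a,b)$ by $(\bar a,\bar b)$, which turns $\mathcal L_{\alpha,\beta}$ into $-\mathcal L_{-\alpha,-\beta}$. The spectrum of a real operator is also invariant under complex conjugation.

(b) In this case $\Sigma$ lies in the open right half-plane.

(c) Let $\ell$ be the bounded real functional with $\ell\circ\mathcal L=0$ and $\ell(is)=1$. Near the soliton orbit the implicit function theorem gives $U=e^{i\vartheta}(s+w)$ with $\ell(w)=0$. Then
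$$w_z=\mathcal Lw+\mathcal N(w)-i\vartheta_z(s+w),\qquad\vartheta_z=\frac{\ell(\mathcal N(w))}{1+\ell(iw)},$$
where $\mathcal N$ is smooth on $H^1(\mathbb R)$ and vanishes to second order at $0$. This is a semilinear parabolic equation on $\ker\ell$ whose linear part decays exponentially. By the principle of linearized stability [14, Theorem 5.1.1], small solutions decay exponentially. So does $\vartheta_z$. ∎

### B. A resolvent inequality

For $\zeta\notin[1,\infty)$ define
$$T(\zeta)=4sH(H^2-\zeta)^{-1}s .$$
The kernel of $H$ does not contribute, so $T$ is analytic at $\zeta=0$. By (4), $T(0)\le1$ on odd functions, and $T(0)s^2t=s^2t$.

The operator $G_k=(H-1+k^2)^{-1}$, $\operatorname{Re}k>0$, has the kernel
$$G_k(x,y)=\frac{e^{-k|x-y|}\,[k+t(x_>)]\,[k-t(x_<)]}{2k(k^2-1)},$$
where $x_>=\max(x,y)$ and $x_<=\min(x,y)$. Hence $sG_ks$ is continuous in Hilbert–Schmidt norm for $\operatorname{Re}k\ge0$, $k\ne0,1$, and tends to zero as $k\to\infty$. Near $k=0$,
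$$sG_ks=\frac{\langle\,\cdot\,,st\rangle\, st}{2k}+sG_0s+O(k),\qquad G_0(x,y):=-\tfrac12\big(|x-y|\,t(x)t(y)+|t(x)-t(y)|\big). \tag{6}$$
We have $T(\omega^2)=2s(G_{\sqrt{1+\omega}}+G_{\sqrt{1-\omega}})s$. On either side of the cut, at $\omega=1+\xi^2$, the Hermitian part of $T$ is therefore
$$S(\xi)=2sG_{\sqrt{2+\xi^2}}\,s+s(G_{i\xi}+G_{-i\xi})s .$$
The poles in (6) cancel, so $S$ is continuous on $[0,\infty)$.

**Lemma 1.** *(a) $S(\xi)\le1$ for all $\xi\ge0$.*

*(b) If $Q\perp st$, in particular if $Q$ is even, then $\operatorname{Re}\langle T(\zeta)Q,Q\rangle\le\|Q\|^2$ for all $\zeta\notin[1,\infty)$.*

*Proof.* (a) The family $S$ is compact, self-adjoint and continuous, and vanishes at infinity. It suffices to show that $1$ is not an eigenvalue for any $\xi>0$.

Suppose $S(\xi)Q=Q$, and put $f=2G_{\sqrt{2+\xi^2}}\,sQ$ and $g=(G_{i\xi}+G_{-i\xi})sQ$. These functions are bounded, $Q=s(f+g)$, and
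$$(H+\omega)f=2s^2(f+g)=(H-\omega)g .$$
This is the linearization of the integrable NLS equation at its soliton. As substitution confirms, a fundamental system is [12]
$$(f,g)=e^{-kx}\big(-s^2,(k+t)^2\big),\ \ k^2=1-\omega;\qquad(f,g)=e^{-kx}\big((k+t)^2,-s^2\big),\ \ k^2=1+\omega .$$
The last two solutions grow at opposite ends of the line. With $e_\pm=e^{\pm i\xi x}(t\mp i\xi)$, boundedness forces
$$g=c_+(t-i\xi)e_++c_-(t+i\xi)e_- .$$
On the other hand,
$$(G_{i\xi}+G_{-i\xi})(x,y)=\operatorname{sgn}(x-y)\,\frac{e_-(x)e_+(y)-e_+(x)e_-(y)}{2i\xi\omega},$$
so $g=\operatorname{sgn}(x)(d_+e_++d_-e_-)+o(1)$ as $|x|\to\infty$, for some constants $d_\pm$. Comparing the two forms at both ends gives
$$c_\pm(1\mp i\xi)=d_\pm,\qquad c_\pm(-1\mp i\xi)=-d_\pm .$$
Adding these yields $\xi c_\pm=0$. Thus $Q=0$.

(b) For $Q\perp st$ the pole in (6) does not contribute. The harmonic function $\operatorname{Re}\langle T(\zeta)Q,Q\rangle$ is then continuous up to the whole cut and vanishes at infinity. Apply (a) and the maximum principle. ∎

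## IV. Stability of the exact soliton

### A. Even potentials: the complete stability region

**Theorem 2.** *Let $W_0=0$ and $V_0<2$. The soliton is stable if and only if*
$$\alpha_2\le0,\qquad\beta_2\ge0,\qquad(2-V_0)(1+\alpha_2\beta_2)\le2(1+\alpha_2^2). \tag{7}$$
*It is strictly stable when all three inequalities are strict.*

For $0\le V_0<2$ this region is exactly the closed second quadrant. For $V_0<0$ the soliton sits on a repulsive barrier, and the third inequality says how much dissipation is needed to hold it there.

In this subsection $\mu=0$. Put
$$\Gamma=\frac{N(1-\alpha\beta)}{2|a|^2},\qquad H_\Gamma=H-4\Gamma s^2 .$$
The third inequality in (7) reads $\Gamma\le1$. We apply the Birman–Schwinger reduction. With $Q=s(f+g)$ in (5), a point $\delta\notin\Sigma\cup\{0\}$ is an eigenvalue exactly when $(1+K(\delta))Q=0$ has a nonzero solution. Here $K(\delta)=s\,\kappa(\delta,H)\,s$ and
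$$\kappa(\delta,\lambda)=\frac{Nb}{\delta+a\lambda}+\frac{N\bar b}{\delta+\bar a\lambda}=\frac{2N\beta\delta-4\Gamma|a|^2\lambda}{D},\qquad D=\delta^2+2\alpha\delta\lambda+|a|^2\lambda^2 .$$
The operator $K$ preserves parity. If $\nu$ is the spectral measure of $H$ for the vector $sQ$, then
$$J(\delta):=\langle(1+K(\delta))Q,Q\rangle=\|Q\|^2+\int\kappa\,d\nu(\lambda).$$

**Lemma 2.** *Let $\alpha,\beta\ge0$, $\operatorname{Re}\delta\ge0$ and $\delta\notin\Sigma\cup\{0\}$.*

*(a) If $\Gamma\le0$, then $\operatorname{Re}J\ge\|Q\|^2$.*

*(b) If $\Gamma>0$ and $Q$ is even, then $\operatorname{Re}J\ge(1-\Gamma)\|Q\|^2$.*

*(c) If $\Gamma>0$ and $Q$ is odd, then $\operatorname{Re}(J/\eta)\ge(1-\Gamma)\|Q\|^2\operatorname{Re}(1/\eta)$, where $\eta=\delta+F|\delta|/|a|$ and $F=2\alpha+N\beta/(2\Gamma)$.*

*Proof.* (a) Here $\rho=\alpha-1/\beta\in[0,\alpha)$, and
$$\frac{2N\beta}{\kappa}=\delta+(2\alpha-\rho)\lambda+\frac{(1+\beta^{-2})\lambda^2}{\delta+\rho\lambda}$$
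has nonnegative real part. Hence $\operatorname{Re}\kappa\ge0$.

(b) Since $D/\delta=\delta+2\alpha\lambda+|a|^2\lambda^2/\delta$ has nonnegative real part, so does $2N\beta\delta/D$. It remains to show that
$$\Psi(\delta)=\int4|a|^2\lambda D^{-1}d\nu$$
satisfies $\operatorname{Re}\Psi\le\|Q\|^2$. For $\alpha=0$ this is Lemma 1(b) with $\zeta=-\delta^2$.

For $\alpha>0$, $\Psi$ is analytic on the closed right half-plane and vanishes at infinity, so we need only consider $\delta=i\omega$. Write $\lambda/D=\frac i2[(i\omega+a\lambda)^{-1}-(i\omega+\bar a\lambda)^{-1}]$. Replacing the second summand by its complex conjugate gives
$$\operatorname{Re}\frac{|a|^2\lambda}D=\operatorname{Re}\frac{(1+i\alpha)\lambda}{\lambda^2-\zeta},\qquad\zeta=-\frac{\omega^2}{a^2}.$$
Since $\operatorname{Im}\zeta\ge0$, we have $\operatorname{Im}\langle T(\zeta)Q,Q\rangle\ge0$. By Lemma 1(b),
$$\operatorname{Re}\Psi=\operatorname{Re}\langle T(\zeta)Q,Q\rangle-\alpha\operatorname{Im}\langle T(\zeta)Q,Q\rangle\le\|Q\|^2 .$$

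(c) Now $\nu$ is supported in $[1,\infty)$, and
$$J=\big[\|Q\|^2-\Gamma\langle T(0)Q,Q\rangle\big]+\int\frac{4\Gamma}\lambda\,\frac{\delta+F\lambda}{D/\delta}\,d\nu .$$
The bracket is at least $(1-\Gamma)\|Q\|^2$. By conjugation we may assume $\operatorname{Im}\delta\ge0$. Let $\lambda_0=|\delta|/|a|$.

The argument of $\delta+F\lambda$ lies in $[0,\pi/2]$ and is nonincreasing in $\lambda$. Also $\operatorname{Im}(D/\delta)=(1-\lambda^2/\lambda_0^2)\operatorname{Im}\delta$. So $(\delta+F\lambda)/\eta$ and $D/\delta$ both lie in the closed first quadrant when $\lambda\le\lambda_0$, and both lie in the closed fourth quadrant when $\lambda\ge\lambda_0$. In either case their quotient has nonnegative real part. ∎

**Lemma 3.** *Let $\Gamma<1$. The eigenvalue $0$ has algebraic multiplicity one if $\beta\ne0$, and two if $\beta=0$. In the latter case $\mathcal Lw_0=is$ for $w_0=iX_0/a$, $X_0=-H_\Gamma^{-1}s$, and*
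$$N\int s^3\operatorname{Re}w_0=1,\qquad\int s\operatorname{Re}w_0>0. \tag{8}$$

*Proof.* With $P=\operatorname{Re}w$ we have
$$\int s\,\mathcal Lw=-2Nb\int s^3P. \tag{9}$$
If $\mathcal Lw=0$, then $\int s^3P=0$, and the real part of $a^{-1}\mathcal Lw=0$ is $H_\Gamma P=0$. By (4), $P=0$, so $w\in\mathbb R\,is$.

If $\mathcal Lw=is$, then (9) gives $N\int s^3P=1$ and $\beta=0$. For $\beta=0$ we have $0<\Gamma<1$, so $H_\Gamma$ is invertible, and substitution gives $\mathcal Lw_0=is$.

The sign in (8) follows from the Vakhitov–Kolokolov quantity $\langle H_\Gamma^{-1}s,s\rangle$. On even functions $H_\Gamma$ is invertible for $0<\Gamma\le1$, and this quantity has $\Gamma$-derivative $4\|sH_\Gamma^{-1}s\|^2>0$. At $\Gamma=1$ we have $H_\Gamma^{-1}s=-(s+xs')/2$, and its value is $-1/2$. It is therefore negative throughout, which proves (8).

For $\beta=0$, (9) gives $\operatorname{Re}\int s\mathcal Lw=0$ for all $w$. By (8), $w_0$ is not in the range of $\mathcal L$, so the Jordan chain ends. ∎

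*Proof of Theorem 2.* Let $\alpha,\beta\ge0$ and $\Gamma<1$. Lemma 2 excludes eigenvalues with $\operatorname{Re}\delta>0$. If $(\alpha,\beta)\ne(0,0)$, it also excludes imaginary eigenvalues outside $\Sigma\cup\{0\}$. With Lemma 3 this gives strict stability for $\alpha,\beta>0$. An unstable eigenvalue at $\Gamma=1$ would survive a small decrease of $N$, so that case is stable too.

For the converse we may assume $\alpha\ge0$, by Theorem 1(b). For real $\delta>0$, $K(\delta)$ is compact, self-adjoint and continuous, and it tends to $0$ as $\delta\to\infty$. As $\delta\downarrow0$, $\kappa\to-4\Gamma/\lambda$ uniformly on $\lambda\ge1$, while $\kappa(\delta,0)=2N\beta/\delta$.

If $\beta<0$, the lowest eigenvalue of $K$ therefore tends to $-\infty$. If $\Gamma>1$, its lowest odd eigenvalue tends to $-\Gamma<-1$. In both cases $-1$ is an eigenvalue of $K(\delta)$ for some $\delta>0$. ∎

### B. Weak odd gain-loss: the boundary enters the third quadrant

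**Theorem 3.** *Fix $0<V_0<2$ and $M>0$. There are $W_*>0$ and a real-analytic function*
$$\beta_*(\alpha_2,W_0)=\alpha_2W_0^2\,\big[C(\alpha_2)+O(W_0^2)\big] \tag{10}$$
*such that, for $|W_0|<W_*$ and $|\alpha_2|,|\beta_2|\le M$, the soliton is stable if and only if $\alpha_2\le0$ and $\beta_2\ge\beta_*$. It is strictly stable if both inequalities are strict. The coefficient is*
$$C=\frac{16\Gamma}3\int s^2t\;H_\Gamma^{-1}s^2H^{-1}s^2(H_\Gamma+3)^{-1}t\;dx>0,\qquad\Gamma=\frac{2-V_0}{2(1+\alpha_2^2)},$$
*where the inverses act on bounded odd functions.*

In particular, both half-axes and the $\mathcal{PT}$-symmetric origin remain stable within this box. This does not follow from Theorem 2 by continuity, because there is no spectral gap at those points.

*Proof.* We treat $N$ as an independent parameter near $2-V_0\in(0,2)$, and set $N=2+\mu^2-V_0$ at the end. Note that $\Gamma<1$ whenever $\alpha,\beta\ge0$.

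*Step 1: the amplitude mode.* Near the segment $|\alpha|\le M$, $\beta=\mu=0$, Lemma 3 gives a two-dimensional spectral subspace containing $is$. Its eigenvalues are $0$ and the trace $\Lambda(\alpha,\beta,\mu)$, which is real, analytic and even in $\mu$. Lemma 3 gives $\Lambda(\alpha,0,0)=0$, and Theorem 1(a) gives $\Lambda(0,0,\mu)=0$.

Projecting $w_0$ onto this subspace and rescaling yields an analytic family $w$ with $\mathcal Lw=\Lambda w+is$. Write $aw=i(X+iY)$ with $X,Y$ real, so that $P=\operatorname{Re}w=(X-\alpha Y)/|a|^2$. Multiplying the equation by $s$, integrating and taking real parts gives
$$\Lambda\int sP=-2N\beta\int s^3P-6\mu\int s^2tX. \tag{11}$$
By (8), $\partial_\beta\Lambda<0$ on the segment. Hence $\Lambda$ has the sign of $\beta_*-\beta$ for an analytic function $\beta_*$. This function is even in $\mu$ and vanishes when $\alpha=0$ or $\mu=0$, so it is divisible by $\alpha\mu^2$.

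At $\beta=0$ expand $X=X_0+\mu X_1+\cdots$ and $Y=\mu Y_1+\cdots$. Since $X_0$ is even, (8) and (11) give $\beta_*=-3\mu^2\int s^2tX_1+O(\mu^4)$. The terms of order $\mu$ in $\mathcal Lw=\Lambda w+is$ are
$$HY_1=2s(\partial_x+t)X_0,\qquad H_\Gamma X_1=-4\Gamma\alpha s^2Y_1 .$$
Put $X_0=-sv$. Then $(\partial_x+t)X_0=-sv'$ and $-v''+2tv'-4\Gamma s^2v=1$. Applying $\partial_x+2t$ to the last equation gives $(H_\Gamma+3)v'=2t$.

The operator $H_\Gamma+3$ is positive definite for $\Gamma<1$. Its nonzero homogeneous solutions therefore grow like $e^{2|x|}$ at one end at least, whereas $v'=o(e^{|x|})$. So $v'$ is the bounded solution, and the odd part of $X_1$ is
$$16\Gamma\alpha\,H_\Gamma^{-1}s^2H^{-1}s^2(H_\Gamma+3)^{-1}t .$$
This gives (10). All three operators are positive definite on the half-line with a Dirichlet condition, so their Green functions there are positive. Hence $C>0$.

*Step 2: internal modes.* Let $\delta=i\omega$, $0<|\omega|<1$, be an eigenvalue at $\alpha=\beta=\mu=0$. There $K=-\Gamma T(\omega^2)$ is self-adjoint. By Lemma 1(b), the kernel of $1+K$ contains no nonzero vector orthogonal to $st$, so it is spanned by one odd function $Q$. On the support of $\nu$ we have $D=\lambda^2-\omega^2>0$ and
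$$\partial_\delta\kappa=\frac{4N\delta\lambda}{D^2},\qquad\partial_\alpha\kappa=\frac{4N\delta\lambda^2}{D^2},\qquad\partial_\beta\kappa=\frac{2N\delta}D .$$
A Jordan chain for (5) would put $K'(\delta)Q$ in the range of $1+K$ and force $\int\partial_\delta\kappa\,d\nu=0$. So the eigenvalue is simple.

Differentiating $(1+K)Q=0$ and pairing with $Q$ shows that $\partial_\alpha\delta$ and $\partial_\beta\delta$ are real and negative. At $\alpha=\beta=0$ the simple eigenvalue stays imaginary for small $\mu$, by Theorem 1(a). Thus, near the origin,
$$\operatorname{Re}\delta=-c_1\alpha-c_2\beta,$$
where the functions $c_1,c_2$ lie between positive constants. Since $\beta_*=O(\alpha\mu^2)$, the conditions $\alpha\ge0$ and $\beta\ge\beta_*$ imply $\operatorname{Re}\delta\le0$ for small $\mu$. The inequality is strict if $\alpha>0$.

*Step 3: no other eigenvalues.* Suppose that along a bounded sequence of parameters with $\mu_n\to0$, $\alpha_n\ge0$ and $\beta_n\ge\beta_*$, there are eigenvalues $\delta_n\ne0$ with $\operatorname{Re}\delta_n\ge0$, the inequality being strict when $\alpha_n=0$.

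By (3), the functions $(u_1,u_2)=(e^{i\mu\theta}f,e^{-i\mu\theta}g)$ satisfy
$$-u_j''+k_j^2u_j=h_j,\qquad|h_j|\le c\,s\,|u|,\qquad k_1^2=1+\delta/a,\quad k_2^2=1+\delta/\bar a,$$
with $\operatorname{Re}k_j>0$ and $c$ independent of $n$. Normalize $\|u\|_\infty=1$. The representation $u_j=(2k_j)^{-1}e^{-k_j|\cdot|}*h_j$ bounds $\min|k_j|$, and hence $\delta_n$. It also gives, uniformly in $n$,
$$u_j'\pm k_ju_j=O(e^{-|x|})\qquad(x\to\pm\infty). \tag{12}$$
Integrating (12) shows that $\sup|u|\ge1/2$ on a fixed compact interval. Along a subsequence the parameters and $\delta_n$ converge, and $u$ converges locally in $C^1$. The limit is a nonzero bounded solution of (5) and (12) with $\mu=0$ and $\alpha,\beta\ge0$.

If the limit $\delta$ is not in $\Sigma$, it is an isolated eigenvalue. By Lemma 2 it is either $0$ or an internal mode at the origin. The first case contradicts Lemma 3 if $\beta>0$, and Step 1 if $\beta=0$. The second contradicts Step 2.

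If $\delta\in\Sigma$, then $\alpha=0$, and by conjugation we may take $\delta=i\omega$ with $\omega=1+\xi^2$, $\xi\ge0$. Since $\operatorname{Im}(\delta_n/\bar a_n)\ge0$, the limiting exponents are $k_1=\sqrt{1+\omega}$ and $k_2=i\xi$. These are also their limits along $i\omega+\epsilon$ as $\epsilon\downarrow0$. Replace $(f,g)$ by a nonzero even or odd part, and let $Q=s(f+g)$. For $\xi>0$, (12) gives
$$f=-N(b/a)\,G_{k_1}sQ,\qquad g=-N(\bar b/\bar a)\,G_{k_2}sQ .$$
For $\xi=0$, integrating the equation for $g$ against $t$ gives $Q\perp st$. Then $G_0sQ$ is bounded, and the formulas hold up to a multiple of $t$ in $g$, which does not affect $\langle sg,Q\rangle$. In both cases $J(i\omega+\epsilon)\to0$.

This forces $Q=0$. For even $Q$ use Lemma 2(b). For odd $Q$ and $\beta>0$ use Lemma 2(c). For $\beta=0$ use
$$\operatorname{Re}J\to\|Q\|^2-\Gamma\langle S(\xi)Q,Q\rangle\ge(1-\Gamma)\|Q\|^2 .$$
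Then $f=0$ and $g=-f=0$, a contradiction. This proves stability for $\alpha\ge0$, $\beta\ge\beta_*$ and small $\mu$, and excludes nonzero imaginary eigenvalues when $\alpha>0$.

*Step 4: remaining assertions.* For small $|\beta|$, Step 1 shows that $0$ is simple when $\beta>\beta_*$ and that $\Lambda>0$ when $\beta<\beta_*$. On the remaining compact parameter set, the simplicity from Lemma 3 and the unstable eigenvalue from Theorem 2 persist for small $\mu$. Theorem 1(b) covers $\alpha<0$. ∎

### C. Arbitrary gain-loss: stabilization by nonlinear loss

Define
$$\tau=\mu/\alpha,\qquad\sigma=|\mu a|,\qquad\chi=N\big(\sqrt{1+\beta^2}-\beta\big),$$
$$d_o=\alpha-\frac\chi4-\frac{\sigma^2}{2N\beta},\qquad d_e=\alpha-\frac\chi{10}-\frac N{36\beta}.$$

**Theorem 4.** *Let $\alpha,\beta>0$, and let $V_0,W_0$ be arbitrary with $N>0$. The soliton is strictly stable if*
$$2N\alpha\beta>\Big[N+|\tau|(1+\alpha^2)\big(2+\sqrt{9+4\tau^2}\big)\Big]^2, \tag{13}$$
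*or if*
$$d_o>0\quad\text{and}\quad d_od_e>\sigma^2\Big(\frac9{10}+\frac1{8\beta}\Big)^2. \tag{14}$$

The right side of (13) does not depend on $\beta$. So for any $\alpha_2<0$, large $\beta_2$ makes the soliton an attractor, however far $W_0$ lies beyond the $\mathcal{PT}$-breaking point.

Condition (14) is suited to moderate parameters. Take $V_0=1$, $|W_0|\le3/2$, $1\le\alpha\le3$ and $\beta\ge1$. Then $\chi<0.52$ and $\mu^2/N\le1/5$, so $d_o\ge0.62\alpha$ and $d_e\ge0.91\alpha$, while the last expression in (14) is below $0.53\alpha^2$. This whole set is strictly stable. It contains the two main examples of [5], namely $(\alpha_2,\beta_2)=(-1,1)$ with $W_0=0.1$ and $W_0=1.5$.

*Proof.* Put $w=sv$ and $v=p+ir$. The linearized equation becomes
$$v_z=a(v''-2tv'+2i\mu sv')-2Nbs^2p .$$
In this proof, norms and inner products carry the weight $s^2m$. We take $m=e^{-2\tau\theta}$ for (13) and $m=1$ for (14). Both choices give norms equivalent to the $L^2$ norm of $w$.

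We first establish the Poincaré inequality
$$\|y\|\le\|y'\|\qquad\text{when }\int s^2my=0. \tag{15}$$
The self-adjoint operator $-(s^2m)^{-1}\partial_xs^2m\,\partial_x$ has essential spectrum $[1,\infty)$, and its kernel consists of the constants. If $y$ had eigenvalue $\lambda\in(0,1)$, then $h=sy'$ would satisfy $-m^{-1}(mh')'+h=\lambda h$. Multiplying by $m\bar h$ and integrating shows that this is impossible. This proves (15).

We identify the quotient by the phase mode $v=i$ with the subspace $\int s^2mr=0$. On this subspace the induced flow obeys $\frac12\partial_z\|v\|^2=-\mathcal E$, where $\mathcal E=-\operatorname{Re}\langle v_z,v\rangle$. It suffices to prove there that
$$\mathcal E\ge c\,(\|v'\|^2+\|sp\|^2),\qquad c>0. \tag{16}$$
Indeed, by (15) the right side controls $\|v\|^2$. The quotient flow then decays exponentially, which gives strict stability.

*Condition (13).* The weight is chosen so that $a(m'/m-2i\mu s)=-2i\tau|a|^2s$. Integration by parts gives
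$$\mathcal E=\alpha\|v'\|^2+2\tau|a|^2\int s^3m(pr'-rp')+2N\big(\beta\|sp\|^2-\langle sp,sr\rangle\big).$$
A second integration by parts turns the middle integral into $\langle sp,\,2r'-(3t+2\tau s)r\rangle$. We have $|3t+2\tau s|\le\sqrt{9+4\tau^2}$. Denoting the bracket in (13) by $B$ and using (15), we find
$$\mathcal E\ge\alpha\|v'\|^2+2N\beta\|sp\|^2-2B\|sp\|\,\|r'\| .$$
So (13) implies (16).

*Condition (14).* With $m=1$,
$$\mathcal E=\alpha\|v'\|^2-2\mu\operatorname{Re}\langle iasv',v\rangle+2N\big(\beta\|sp\|^2-\langle sp,sr\rangle\big).$$
Split $v=p_0+ir_0+v_e+v_o$, where $p_0,r_0$ are real constants, $v_o$ is odd, and $v_e$ is even with $\int s^4v_e=0$. Let $O=\|v_o'\|$, $E=\|v_e'\|$ and $Z=\|sp_0\|$. By (4), $\|sv_o\|^2\le O^2/4$ and $\|sv_e\|^2\le E^2/10$.

Since $\int s^2r=0$ and $(s^2t)'=3s^4-2s^2$,
$$\tfrac43r_0=\int s^4r=-\tfrac13\int s^2tr' .$$
The Cauchy–Schwarz inequality gives $\|sr_0\|^2\le E^2/18$. By parity and $\sqrt{1/10+1/18}<2/5$,
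$$|\langle sv',v\rangle|\le OZ+\tfrac9{10}OE .$$
The constant, $v_e$ and $v_o$ are componentwise orthogonal with weight $s^4$. Applying the pointwise bound $2N(\beta p^2-pr)\ge-\chi(p^2+r^2)$ to $v_e$ and $v_o$, we obtain
$$\mathcal E\ge\Big(\alpha-\frac\chi4\Big)O^2+\Big(\alpha-\frac\chi{10}\Big)E^2-\frac95\sigma OE+2N\beta Z^2-2Z\Big(\sigma O+\frac{NE}{\sqrt{18}}\Big).$$
Completing the square in $Z$ leaves
$$d_oO^2+d_eE^2-2\sigma\Big(\frac9{10}+\frac1{2\sqrt{18}\,\beta}\Big)OE .$$
This form is positive definite under (14), and (16) follows. ∎

### D. Strong filtering: a sharp threshold

**Theorem 5.** *Fix $V_0$, $\beta_2\ne0$ and $|W_0|\ne9/2$. For all sufficiently negative $\alpha_2$, the soliton is strictly stable if $\beta_2>0$ and $|W_0|<9/2$, and unstable otherwise.*

*Proof.* We use the known Scarf-II spectrum [15,16]. For $0\le v_2\le v_1+\frac14$, the discrete eigenvalues of $-\partial_x^2-v_1s^2\pm iv_2st$ are $-k^2$, where $k$ runs over the positive numbers of the form
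$$\tfrac12\Big(\sqrt{v_1+\tfrac14+v_2}\pm\sqrt{v_1+\tfrac14-v_2}\Big)-\tfrac12-n,\qquad n=0,1,\dots$$
By (3), the discrete eigenvalues of $H_\mu$ are therefore $0$ and $1-(|\mu|-\frac12-n)^2$ for $0\le n<|\mu|-\frac12$.

The operator
$$\alpha^{-1}\mathcal L=-H_\mu+\alpha^{-1}(-iH_\mu-2Nbs^2\operatorname{Re})$$
is a small relatively bounded perturbation of $-H_\mu$. If $|\mu|>3/2$, then $-H_\mu$ has a positive eigenvalue, and the instability persists for large $\alpha$.

Let $|\mu|<3/2$. The nonzero spectrum of $H_\mu$ is then positive and bounded away from $0$. Its right and left null vectors are $s$ and $se^{2i\mu\theta}$. Put $I_j=\int s^je^{2i\mu\theta}dx$. Using $s=\cos\theta$ and $d\theta=s\,dx$, we get
$$I_2=\frac{2\cos\pi\mu}{1-4\mu^2}>0,\qquad I_4=\frac{6I_2}{9-4\mu^2},$$
with $I_2=\pi/2$ at $|\mu|=1/2$. Since $I_2\neq0$, zero is an algebraically simple eigenvalue of $H_\mu$.

As $H_\mu$ is sectorial, its resolvent is uniformly bounded into the graph norm on $\operatorname{Re}\delta\ge0$ outside a small disc about $0$. So for large $\alpha$, only the two eigenvalues arising from the real two-dimensional kernel $\mathbb Cs$ can lie in the closed right half-plane.

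On this kernel the projected perturbation is $c\mapsto-2Nb(I_4/I_2)\operatorname{Re}c$. One eigenvalue of $\mathcal L$ is exactly $0$, and taking the trace shows that the other is
$$\delta=-\frac{12N\beta}{9-4\mu^2}+O(\alpha^{-1}).$$
Its sign is opposite to that of $\beta$. ∎

## V. Conclusions and discussions

The second-quadrant rule suggested by the computations of [5] is exact for $W_0=0$ and $0\le V_0<2$. Outside that case it needs three corrections:

- For $W_0=0$ and $V_0<0$, the curve in (7) removes part of the quadrant.
- For $0<V_0<2$ and every small $W_0\neq0$, the stable region includes a layer of the third quadrant, bounded by (10).
- For $|W_0|>9/2$, strong filtering makes the soliton unstable inside the second quadrant.

For every $V_0$, $W_0$ and $\alpha_2<0$ at which the soliton exists, the explicit amount of nonlinear loss in (13) makes it attract all nearby beams exponentially, up to a phase.

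Some questions remain open. The constant $W_*$ in Theorem 3 comes from a compactness argument and is not explicit. For a prescribed $W_0\ne0$ and moderate filtering, Theorem 4 gives sufficient conditions rather than the full boundary. On the boundaries of the stable regions, including the axis $\alpha_2=0$, we have proved spectral stability only.
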